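\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A fractional critical problem up to the threshold]{A fractional problem with critical growth in $\R^n$:\\ sharp threshold, positivity and Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B33, 35B09, 35J20, 58E05}
\keywords{Fractional equation, critical problem, indefinite weight, Morse index}

\begin{document}

\begin{abstract}
We consider the equation
$$(-\Delta)^s u=\eps\,h\,u^q+u^p\quad\text{in }\R^n,$$
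with $s,q\in(0,1)$, $n>2s$ and $p=\frac{n+2s}{n-2s}$. Dipierro, Medina and Valdinoci found two nonnegative solutions when $\eps$ is small and $h\in L^1(\R^n)\cap L^\infty(\R^n)$ is bounded away from zero and positive on a ball. We treat all $\eps>0$. There is a threshold $\eps_*\in(0,\infty)$ such that the equation has at least two positive solutions for $\eps<\eps_*$, exactly one for $\eps=\eps_*$, and none for $\eps>\eps_*$. The weight may change sign and be unbounded, and for $h\ge0$ our integrability assumption is also necessary.

The first solution is the only stable one. The second is a mountain pass solution of Morse index one. We also give a condition for a third solution, and a weight for which there are only two. The main tool is the convexity of the equation in the unknown $u^{1-q}$, which holds whatever the sign of $h$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

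\subsection{Fractional critical problems}
Since the work of Brezis and Nirenberg \cite{BN}, it is known that a lower order term can restore compactness in an equation with critical growth. When this term is sublinear, the model result is that of Ambrosetti, Brezis and Cerami \cite{ABC}: in a bounded domain there are two positive solutions below a threshold value of the parameter, at least one at the threshold, and none above it.

This paper concerns the problem
\begin{equation}\label{P}
(-\Delta)^s u=\eps\,h\,u^q+u^p\quad\text{in }\R^n,
\end{equation}
where $s\in(0,1)$, $n>2s$, $q\in(0,1)$, $p=\frac{n+2s}{n-2s}$, $\eps>0$, and
$$(-\Delta)^su(x)=c_{n,s}\,PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.$$
For $s=1$, see \cite{AGP}. In the fractional case, Dipierro, Medina and Valdinoci \cite[Theorem 2.1.1]{DMV} assumed that $h\in L^1(\R^n)\cap L^\infty(\R^n)$ and that $\inf_Bh>0$ for some ball $B$. They obtained two nonnegative solutions for small $\eps$, which are positive if $h\ge0$. Their second solution comes from an argument by contradiction, so it is not known to be of mountain pass type, and they pose its Morse index as an open problem. With Peral \cite{DMPV}, they also constructed solutions near the Sobolev optimizers for small $\eps$, when $n>4s$ and $h$ is continuous and compactly supported. If $h$ changes sign and $q>\frac{2s}{n-2s}$, this yields three solutions altogether.

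In bounded domains, the fractional version of \cite{ABC} with $h\equiv1$ is in \cite{BCSS}. Indefinite weights are treated in \cite{dP} for the Laplacian, and in \cite{QX} for the fractional Laplacian by the Nehari method. In $\R^n$, the recent paper \cite{GLOS} studies a related problem with a positive potential and positive weights, for parameters below the extremal value of the Nehari method. We know of no earlier result that covers the whole range of solvability of \eqref{P}.

To state our results, we write
$$Du(x,y):=u(x)-u(y),\qquad d\nu:=\frac{c_{n,s}}2\,\frac{dx\,dy}{|x-y|^{n+2s}},\qquad\langle u,v\rangle:=\iint Du\,Dv\,d\nu.$$
We let $H:=\dot H^s(\R^n)$ be the Hilbert space of the functions $u\in L^{p+1}(\R^n)$ with $\|u\|^2:=\langle u,u\rangle<\infty$. Single integrals are over $\R^n$ unless stated otherwise. We assume that $h$ is measurable, that
\begin{equation}\label{h1}
\int|h|\,|\phi|^{q+1}\le C_h\|\phi\|^{q+1}\quad\text{for some $C_h>0$ and all }\phi\in H,
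\end{equation}
and that
\begin{equation}\label{h2}
\text{the set $\{h>0\}$ has positive measure.}
\end{equation}
Condition \eqref{h1} implies $h\in L^1_{\rm loc}(\R^n)$. By the H\"older and Sobolev inequalities it holds for every $h\in L^{\frac{p+1}{p-q}}(\R^n)$, and so for all the weights in \cite{DMV,DMPV}.

A \emph{solution} of \eqref{P} is a function $u\in H$ with $u\ge0$, $u\not\equiv0$ and
$$\langle u,\phi\rangle=\int(\eps hu^q+u^p)\phi\quad\text{for all }\phi\in H.$$
A \emph{supersolution} is defined in the same way, with $\ge$ in place of $=$ and with $\phi\ge0$.

\begin{theorem}\label{TH1}
Assume \eqref{h1} and \eqref{h2}. There exists $\eps_*\in(0,\infty)$ such that problem \eqref{P} has
\begin{itemize}
\item[(i)] at least two solutions if $0<\eps<\eps_*$;
\item[(ii)] exactly one solution if $\eps=\eps_*$;
\item[(iii)] no solution if $\eps>\eps_*$.
\end{itemize}
Every solution is positive a.e. If $h_-\in L^\infty_{\rm loc}(\R^n)$, every solution has a positive essential infimum on each ball.
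\end{theorem}

For the weights of \cite{DMV}, solutions are continuous by \cite[Section 5.1]{DMV}. They are therefore positive at every point, even if $h$ changes sign.

\subsection{The variational setting and statement of the main results}
The nonzero critical points of the $C^1$ functional
$$f_\eps(u):=\frac12\|u\|^2-\eps\,\G(u)-\frac1{p+1}\int u_+^{p+1},\qquad\G(u):=\frac1{q+1}\int h\,u_+^{q+1},$$
are exactly the solutions of \eqref{P}, as one sees by testing with $u_-$. This functional is not $C^2$. However, at a solution $u$ it has a second variation along the space
$$\T_u:=\{\phi\in H:\ |\phi|\le Mu\text{ for some }M>0\},$$
namely
\begin{equation}\label{Q}
Q_u(\phi):=\frac{d^2}{dt^2}f_\eps(u+t\phi)\Big|_{t=0}=\|\phi\|^2-\int(\eps qhu^{q-1}+pu^{p-1})\phi^2.
\end{equation}
The \emph{Morse index} of $u$ is the supremum of the dimensions of the subspaces of $\T_u$ on which $Q_u$ is negative definite. We call $u$ \emph{stable} if its index is zero. If $h\in L^\infty_{\rm loc}(\R^n)$, then $C_0^\infty(\R^n)\subset\T_u$ by Theorem \ref{TH1}, and cutting off and mollifying shows that this is the usual index computed on $C_0^\infty(\R^n)$.

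Let $S$ be the best constant in $S\|u\|_{L^{p+1}}^2\le\|u\|^2$, and set
$$A:=\frac snS^{\frac n{2s}},\qquad d:=\frac{n-2s}2,\qquad z(x):=\frac{c_\star}{(1+|x|^2)^d},\qquad z_{\mu,\xi}(x):=\mu^{-d}z\Big(\frac{x-\xi}\mu\Big),$$
where $c_\star>0$ is such that $(-\Delta)^sz=z^p$. Conditions \eqref{h1} and \eqref{h2} are assumed in the next three theorems.

\begin{theorem}\label{TH:MIN}
For each $\eps\in(0,\eps_*]$ there is exactly one stable solution $u_\eps$. It satisfies $f_\eps(u_\eps)<0$ and $\|u_\eps\|\le C\eps^{1/(1-q)}$, and $\eps^{-1/(1-q)}u_\eps$ is nondecreasing in $\eps$. Any other solution $v$ satisfies $v>u_\eps$ a.e. and $f_\eps(v)>f_\eps(u_\eps)$. If $\eps<\eps_*$, there are $c,\rho>0$ such that
\begin{equation}\label{strict}
f_\eps(u_\eps+\phi)\ge f_\eps(u_\eps)+c\|\phi\|^2\quad\text{whenever }\|\phi\|\le\rho.
\end{equation}
\end{theorem}

The next result addresses the question in \cite{DMV}: the second solution can always be chosen at the mountain pass level and with Morse index one.

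\begin{theorem}\label{TH:MP}
Let $\eps\in(0,\eps_*)$. There is $e\in H$ with $f_\eps(e)<f_\eps(u_\eps)$ such that the level
$$c_\eps:=\inf\Big\{\max_{[0,1]}f_\eps\circ\gamma:\ \gamma\in C([0,1],H),\ \gamma(0)=u_\eps,\ \gamma(1)=e\Big\}$$
satisfies $f_\eps(u_\eps)<c_\eps<f_\eps(u_\eps)+A$. Moreover, there is a solution $v_\eps$ with $f_\eps(v_\eps)=c_\eps$ whose Morse index is exactly one.
\end{theorem}

\begin{theorem}\label{TH:3}
Suppose that $\G(z_{\mu,\xi})<0$ for some $\mu>0$ and $\xi\in\R^n$. Then, for small $\eps$, there is a third solution, whose energy is larger than $A$. The assumption holds whenever $h$ changes sign and $q\ge\frac{2s}{n-2s}$.
\end{theorem}

Thus the count of three solutions from \cite{DMV,DMPV} does not need continuity or compact support of $h$, and it includes the endpoint $q=\frac{2s}{n-2s}$. We do not recover the uniform asymptotics of \cite{DMPV}.

Finally, neither \eqref{h1} nor the number two in Theorem \ref{TH1} can be improved in general.

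\begin{prop}\label{OPT}
{\rm(a)} Let $h\ge0$ be measurable. Suppose that, for some $\eps>0$, a function $0\le u\in H\setminus\{0\}$ with $hu^q\in L^1_{\rm loc}(\R^n)$ solves \eqref{P} in the sense of distributions. Then \eqref{h1} holds.

{\rm(b)} Let $h=z^{p-q}$. The solutions of \eqref{P} are exactly the functions $tz$ with $t>0$ and $t^{1-q}-t^{p-q}=\eps$. Hence
$$\eps_*=\frac{p-1}{p-q}\Big(\frac{1-q}{p-q}\Big)^{\frac{1-q}{p-1}},$$
and there are exactly two solutions for each $\eps<\eps_*$.
\end{prop}

The weight in (b) belongs to $L^{\frac{p+1}{p-q}}(\R^n)$, and to $L^1(\R^n)\cap L^\infty(\R^n)$ if $q<\frac{2s}{n-2s}$. For the purely sublinear equation, the necessity of \eqref{h1} is known; see \cite{SV}.

Let us describe the method. When $h$ changes sign, the right hand side of \eqref{P} is neither monotone nor convex in $u$. We divide the equation by $u^q$ and regard $u^{1-q}$ as the unknown. Then $h$ becomes a source term, and both remaining terms are convex. This substitution is classical in uniqueness proofs for local sublinear equations \cite{BPT,BK}. Here it lets us use the arguments known for convex nonlinearities \cite{CR}, by which stable solutions are minimal. It follows that $u_\eps$ has least energy among all critical points, and this gives an unconditional Palais--Smale condition. A second convexity inequality gives \eqref{strict} directly in $H$, without regularity theory.

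The paper is organized as follows. Section \ref{S2} contains the functional setting, and Section \ref{S3} the positivity and comparison results. The three solutions are constructed in Sections \ref{S4}, \ref{S5} and \ref{S6}. Proposition \ref{OPT} is proved in Section \ref{S7}.

\section{Functional analytical setting}\label{S2}

\subsection{Notation and known results}
The space $C_0^\infty(\R^n)$ is dense in $H$, and nonnegative functions can be approximated by nonnegative ones. Bounded sequences in $H$ have subsequences that converge weakly and a.e. We use the pointwise inequalities
\begin{equation}\label{pm}
Dw\,D(w_+)\ge(D(w_+))^2,\qquad Dw\,D(w_-)\le-(D(w_-))^2,
\end{equation}
and, for $u>0$, the discrete Picone identity (see \cite{FS})
\begin{equation}\label{picone}
(D\phi)^2-Du\,D(\phi^2/u)=u(x)u(y)\big(D(\phi/u)\big)^2\ge0.
\end{equation}
A $(PS)_c$ sequence for $f$ is a sequence with $f(u_k)\to c$ and $f'(u_k)\to0$. We rely on the following published results.

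\begin{itemize}
\item[(F1)] \cite{Lieb,CLO} The nonzero critical points of $f_0$ are the functions $z_{\mu,\xi}$. They satisfy $\|z_{\mu,\xi}\|^2=\int z_{\mu,\xi}^{p+1}=S^{n/2s}$, so that $f_0(z_{\mu,\xi})=A$.
\item[(F2)] \cite{CFW} There is $c>0$ such that $\|u\|^2-S\|u\|^2_{L^{p+1}}\ge c\inf_{t,\mu,\xi}\|u-tz_{\mu,\xi}\|^2$ for all $u\in H$.
\item[(F3)] \cite{PP} If $w_k$ is bounded in $H$ and does not tend to zero in $L^{p+1}$, then, for suitable $\mu_k$ and $\xi_k$, a subsequence of $\mu_k^dw_k(\xi_k+\mu_k\,\cdot)$ has a nonzero weak limit.
\item[(F4)] \cite[Theorem 2.8]{W} Let $f\in C^1(H)$ and let $\mathcal D$ be a compact convex subset of $\R^m$. Let $c$ be the infimum of $\max_{\mathcal D}f\circ\gamma$ over the maps $\gamma\in C(\mathcal D,H)$ with prescribed boundary values $\gamma_0$, and suppose $c>\max_{\partial\mathcal D}f\circ\gamma_0$. If $\gamma_k$ are such maps and $\max f\circ\gamma_k\to c$, there is a $(PS)_c$ sequence $u_k$ with $\operatorname{dist}(u_k,\gamma_k(\mathcal D))\to0$.
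\end{itemize}

All our test functions are justified by the following observation.

\begin{lemma}\label{chain}
Let $F$ be Lipschitz on a set $\mathcal K\subset\R^m$, with $|F(\zeta)|\le C|\zeta|$. If $w\in H^m$ takes values in $\mathcal K$, then $F(w)\in H$, and $F(w)$ depends continuously on $w$. In particular, for $u\in H$ with $u>0$ a.e., the following functions belong to $H$:
\begin{itemize}
\item[(a)] $u\,\theta(w/u)$, if $w\in H$ and $\theta$ is Lipschitz, with $\theta(t)-t\theta'(t)$ bounded, on an interval containing the values of $w/u$;
\item[(b)] $(\phi^2/u)\,\theta(V/u)$, if $\phi\in\T_u$, $u\le V\in H$, and $\theta\in C^1([1,\infty))$ with $\theta(t)$ and $t\theta'(t)$ bounded.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|DF(w)|\le C|Dw|$. Continuity follows by dominated convergence along subsequences for which $Dw_k$ is dominated in $L^2(\nu)$ and $w_k$ converges a.e. In (a) and (b), $F$ is homogeneous of degree one and has bounded derivatives on a convex cone.
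\end{proof}

\subsection{Some convergence results}

\begin{lemma}\label{compact}
Under \eqref{h1}, the embedding of $H$ into $L^{q+1}(|h|\,dx)$ is compact.
\end{lemma}

\begin{proof}
Otherwise there are $\phi_k\to0$ weakly and a.e., with $\|\phi_k\|\le1$ and $\int|h||\phi_k|^{q+1}\to m>0$. For fixed $w\in H$ we have $\limsup\|w+\phi_k\|^2\le\|w\|^2+1$, and the Brezis--Lieb lemma \cite{BL} gives
$$\int|h||w+\phi_k|^{q+1}\to\int|h||w|^{q+1}+m.$$
By induction we find $w_N\in H$ with $\|w_N\|^2\le2N$ and $\int|h||w_N|^{q+1}\ge Nm/2$. Since $q+1<2$, this contradicts \eqref{h1} for large $N$.
\end{proof}

\begin{lemma}\label{split}
Let $\eps\ge0$ and let $u_k$ be a $(PS)_c$ sequence for $f_\eps$. A subsequence converges weakly to a critical point $u$, and $\ell:=c-f_\eps(u)$ belongs to $\{0\}\cup\{A\}\cup[2A,\infty)$. If $\ell=0$, the convergence is strong.
\end{lemma}

\begin{proof}
For every $w\in H$,
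\begin{equation}\label{coerc}
f_\eps(w)-\tfrac1{p+1}f_\eps'(w)[w]\ge\tfrac sn\|w\|^2-C\eps\|w\|^{q+1}.
\end{equation}
So $u_k$ is bounded, and we may assume that $u_k\to u$ weakly and a.e. By Lemma \ref{compact}, $\G(u_k)\to\G(u)$ and $\G'(u_k)\to\G'(u)$. Also, $(u_k)_+^p\to u_+^p$ weakly in $L^{(p+1)/p}$. Hence $u$ is a critical point.

Let $w_k:=u_k-u$. The Brezis--Lieb argument shows that
$$(u_k)_+^m-(w_k)_+^m-u_+^m\to0\quad\text{in }L^{(p+1)/m},\qquad m\in\{p,p+1\}.$$
Thus $w_k$ is a $(PS)_\ell$ sequence for $f_0$. In particular, $\|w_k\|^2=\int(w_k)_+^{p+1}+o(1)$ and $\ell=\frac sn\lim\|w_k\|^2$. By the Sobolev inequality, either $\ell=0$ and $w_k\to0$, or $\ell\ge A$.

In the second case we rescale $w_k$ as in (F3), and apply what we have just proved to $f_0$ and the rescaled sequence. Its weak limit has energy $A$ by (F1), so $\ell-A\in\{0\}\cup[A,\infty)$.
\end{proof}

We now set $\varrho:=d(q+1)\in(d,n)$ and $I(\mu):=\int_{B_1}z_{\mu,0}^{q+1}$. As $\mu\to0$, the quantity $I(\mu)$ is comparable to
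\begin{equation}\label{Imu}
\mu^{n-\varrho}\ \text{ if }2\varrho>n,\qquad\mu^\varrho|\log\mu|\ \text{ if }2\varrho=n,\qquad\mu^\varrho\ \text{ if }2\varrho<n.
\end{equation}

\begin{lemma}\label{leb}
Let $k$ satisfy \eqref{h1} and let $\xi$ be a Lebesgue point of $k$. For each $\eta>0$ there is $C_\eta$ such that
$$\Big|\int k\,z_{\mu,\xi}^{q+1}-k(\xi)I(\mu)\Big|\le\eta I(\mu)+C_\eta\mu^\varrho\quad\text{for all }\mu\in(0,1).$$
\end{lemma}

\begin{proof}
Choose $r_0<1$ such that the mean of $|k-k(\xi)|$ over $B_r(\xi)$ is at most $\eta$ for all $r\le r_0$. The superlevel sets of $z_{\mu,\xi}$ are balls centered at $\xi$, so $\int_{B_{r_0}(\xi)}|k-k(\xi)|z_{\mu,\xi}^{q+1}\le\eta I(\mu)$. Outside $B_{r_0}(\xi)$ we have $z_{\mu,\xi}\le C\mu^dz_{1,\xi}$, and $\int|k|z_{1,\xi}^{q+1}$ is finite.
\end{proof}

\section{Positivity and comparison of the solutions}\label{S3}

\subsection{A strong maximum principle}
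For smooth nonnegative solutions, dead cores are excluded by evaluating the operator at a zero; see for instance \cite{CNP}. We need a version that requires no regularity.

\begin{prop}\label{SMP}
Let $0\le k\in L^1_{\rm loc}(\R^n)$ and $0\le w\in H\setminus\{0\}$. Suppose that $\langle w,\phi\rangle\ge-\int kw^q\phi$ for all bounded, compactly supported $\phi\in H$ with $\phi\ge0$. Then $w>0$ a.e. If $k\in L^\infty_{\rm loc}(\R^n)$, then $w$ has a positive essential infimum on each ball.
\end{prop}

\begin{proof}
Let $0\le\eta\in C_0^\infty(\R^n)$, $\phi_\delta:=(\eta-w/\delta)_+$ and $Z:=\{w=0\}$. Then
$$\langle w,\phi_\delta\rangle\ge-\delta^q\int k\eta^{q+1}.$$
By \eqref{pm},
$$Dw\,D\phi_\delta\le\delta\big(D\eta\,D\phi_\delta-(D\phi_\delta)^2\big)\le\tfrac\delta4(D\eta)^2.$$
As $\delta\to0$, we have $\phi_\delta\to\eta\chi_Z$. Fatou's lemma thus gives
$$0\le\iint Dw\,D(\eta\chi_Z)\,d\nu=-2\iint_{Z\times\R^n}\eta(x)w(y)\,d\nu.$$
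Since $w\not\equiv0$ and $\eta$ is arbitrary, $|Z|=0$.

Now let $k\le M$ in $B_{2R}$. Take $\eta\in C_0^\infty(B_{2R},[0,1])$ with $\eta=1$ in $B_R$. Take also a nonzero $0\le\zeta\in C_0^\infty(\R^n\setminus\overline{B_{2R}})$, and put $\omega:=\min\{w,\zeta\}\not\equiv0$. The function $\phi:=(\delta\eta+\omega-w)_+$ vanishes outside $B_{2R}$, and $w<\delta$ where $\phi>0$. Moreover, $\langle\omega,\phi\rangle=-2\iint\phi(x)\omega(y)\,d\nu\le-c\int\phi$, with $c>0$ independent of $\delta$. Hence
$$\|\phi\|^2\le\langle\delta\eta+\omega-w,\phi\rangle\le\big(\delta\|(-\Delta)^s\eta\|_{L^\infty}-c+M\delta^q\big)\int\phi.$$
For small $\delta$ this forces $\phi=0$, and so $w\ge\delta$ in $B_R$.
\end{proof}

Taking $k=\eps h_-$, we see that all supersolutions of \eqref{P} are positive a.e., and that the last assertion of Theorem \ref{TH1} holds.

\subsection{Convexity and a comparison principle}
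Let $u$ be a solution. For functions $\alpha,\sigma$ on $\R^n$, we define
$$b_u(\alpha,\sigma):=(1-q)\,D(u\alpha)\,D(u\sigma)+q\,u(x)u(y)\,D\alpha\,D\sigma,\qquad\E_u(\alpha):=\iint b_u(\alpha,\alpha)\,d\nu.$$
For $\phi\in\T_u$ we test \eqref{P} with $\phi^2/u$ and use \eqref{picone}. This eliminates $h$ from \eqref{Q}:
\begin{equation}\label{Q2}
Q_u(\phi)=\E_u(\phi/u)-(p-q)\int u^{p-1}\phi^2.
\end{equation}
We use \eqref{Q2} to define $Q_u(\phi)\in(-\infty,+\infty]$ for every $\phi\in H$. Note that $Q_u(|\phi|)\le Q_u(\phi)$.

The convexity mentioned in the introduction takes the following form.

\begin{lemma}\label{convex}
Let $V>0$, $\alpha\ge0$, $r:=V/u$ and $\sigma:=r^{1-q}-1$. Then, pointwise,
$$(1-q)\big[DV\,D(ur^{-q}\alpha)-Du\,D(u\alpha)\big]\le b_u(\alpha,\sigma).$$
\end{lemma}

\begin{proof}
Both sides are linear in $(\alpha(x),\alpha(y))$. The coefficient of $\alpha(x)$ in the right hand side minus the left hand side is
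$$u(x)u(y)\big[(1-q)\,r(y)r(x)^{-q}+q\,r(x)^{1-q}-r(y)^{1-q}\big].$$
This is nonnegative by the weighted arithmetic-geometric mean inequality. The coefficient of $\alpha(y)$ is symmetric.
\end{proof}

We also introduce
$$\Theta(r):=(1-q)(r^{p-q}-1)-(p-q)(r^{1-q}-1).$$
Since $\Theta(1)=0$ and $\Theta'(r)$ has the sign of $r-1$, we have $\Theta(r)>0$ for $r\ne1$.

\begin{prop}\label{comp}
Let $u$ be a solution and $V$ a supersolution of \eqref{P}.
\begin{itemize}
\item[(i)] If $u$ is stable, then $u\le V$.
\item[(ii)] If $u\le V$ and $u\not\equiv V$, then $u<V$ a.e., and $Q_u(\phi)>0$ for all $\phi\in H\setminus\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r:=V/u>0$ and $\sigma:=r^{1-q}-1$.

\smallskip
(i) For $\delta\in(0,1)$, put
$$V_\delta:=V+\delta u,\qquad r_\delta:=r+\delta,\qquad\sigma_\delta:=r_\delta^{1-q}-1,\qquad\alpha:=(\sigma_\delta)_-.$$
By Lemma \ref{chain}(a), both $u\alpha$ and $ur_\delta^{-q}\alpha$ belong to $\T_u$. Let
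$$X_\delta:=\langle V_\delta,ur_\delta^{-q}\alpha\rangle-\langle u,u\alpha\rangle.$$
By \eqref{pm}, $b_u(\alpha,\sigma_\delta)\le-b_u(\alpha,\alpha)$. So Lemma \ref{convex} and the stability of $u$ give
$$(1-q)X_\delta\le-\E_u(\alpha)\le-(p-q)\int u^{p+1}\alpha^2.$$
On the other hand, the equations give
$$X_\delta\ge\int\Big[\eps hu^{q+1}\Big(\frac{r^q+\delta}{r_\delta^q}-1\Big)+u^{p+1}\Big(\frac{r^p+\delta}{r_\delta^q}-1\Big)\Big]\alpha.$$
Where $\alpha>0$ we have $r<1$, so both quotients are at most $2$. We let $\delta\to0$ by dominated convergence. The term containing $h$ vanishes in the limit, because $r>0$ a.e. Since $-\sigma_-^2=\sigma\sigma_-$, we obtain
$$\int u^{p+1}\,\Theta(r)\,\sigma_-\le0.$$
Thus $\sigma_-=0$, that is, $u\le V$.

\smallskip
(ii) Since $0\le V^q-u^q\le(V-u)^q$, Proposition \ref{SMP} applies to $V-u$ with $k=\eps h_-$. Hence $\sigma>0$ a.e.

Let first $\phi\in\T_u$, and put $\psi:=\phi/u$ and $\alpha:=\psi^2/(\sigma+\delta)$. By Lemma \ref{chain}(b), $u\alpha$ and $ur^{-q}\alpha$ are admissible test functions. Applying \eqref{picone} to each of the two terms of $b_u$, we get $b_u(\alpha,\sigma+\delta)\le b_u(\psi,\psi)$. Therefore
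$$b_u(\alpha,\sigma)\le b_u(\psi,\psi)-\delta(1-q)\,Du\,D(u\alpha).$$
By Lemma \ref{convex} and the equations, in which the terms containing $h$ cancel,
$$\int u^{p+1}\big(\Theta(r)+(p-q)\sigma\big)\frac{\psi^2}{\sigma+\delta}\le\E_u(\psi)-(1-q)\int(\eps hu^{q+1}+u^{p+1})\frac{\delta\psi^2}{\sigma+\delta}.$$
As $\delta\to0$, the last integral tends to zero, and monotone convergence on the left yields
\begin{equation}\label{Qpos}
Q_u(\phi)\ge\int u^{p-1}\,\frac{\Theta(r)}\sigma\,\phi^2.
\end{equation}

Now let $\phi=u\psi\in H$ with $\E_u(\psi)<\infty$, and let $\psi_j$ be the truncation of $\psi$ at the levels $\pm j$. Then $u\psi_j\in\T_u$. We may assume by symmetry that $u(y)\le u(x)$. Using the identity $D(u\psi)=u(y)D\psi+\psi(x)Du$ for both $\psi$ and $\psi_j$, we find
$$|D(u\psi_j)|\le|D\phi|+2\sqrt{u(x)u(y)}\,|D\psi|.$$
By dominated convergence, $Q_u(u\psi_j)\to Q_u(\phi)$. So \eqref{Qpos} holds for all $\phi\in H$, and the claim follows.
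\end{proof}

\section{Existence of a minimal solution and proof of Theorem \ref{TH:MIN}}\label{S4}

\subsection{Minimization below a supersolution}

\begin{prop}\label{minimal}
Suppose that \eqref{P} has a supersolution. Then it has a unique stable solution $u_\eps$, and $f_\eps(u_\eps)<0$. For every supersolution $V$, the function $u_\eps$ is the unique minimizer of $f_\eps$ in $\{w\in H:\ w\le V\}$.
\end{prop}

\begin{proof}
We adapt the variational form of Perron's method \cite[Section I.2]{St}. Since $f_\eps(w_+)<f_\eps(w)$ if $w_-\ne0$, it suffices to minimize over $\{0\le w\le V\}$. On this set $f_\eps$ is coercive, and weakly lower semicontinuous by dominated convergence. So minimizers exist. Let $u$ be any of them.

By \eqref{h2} and the Lebesgue differentiation theorem, there is $0\le\eta\in C_0^\infty(\R^n)$ with $\G(\eta)>0$. As $V>0$ a.e., the function $\eta_j:=\min\{\eta,jV\}$ satisfies $\G(\eta_j)>0$ for large $j$. Hence $f_\eps(u)\le f_\eps(t\eta_j)<0$ for small $t>0$, and $u\not\equiv0$.

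Let $0\le\phi\in H$ and $t>0$. Since $u-t\phi\le V$, we have $f_\eps'(u)[\phi]\le0$. For the opposite inequality, let $\phi_t:=(u+t\phi-V)_+$. Then $u+t\phi-\phi_t\le V$, so $tf_\eps'(u)[\phi]\ge f_\eps'(u)[\phi_t]$. Where $\phi_t>0$, both $V-u$ and $\phi_t$ lie in $[0,t\phi]$. As $f_\eps'(V)[\phi_t]\ge0$, we deduce that
\begin{align*}
f_\eps'(u)[\phi_t]&\ge\langle u-V,\phi_t\rangle-\eps\int|h|(V-u)^q\phi_t\\
&\ge\|\phi_t\|^2-t\langle\phi,\phi_t\rangle-\eps t^{q+1}\int|h|\phi^{q+1}\ \ge\ -\frac{t^2}4\|\phi\|^2-Ct^{q+1}.
\end{align*}
Dividing by $t$ and letting $t\to0$, we get $f_\eps'(u)[\phi]\ge0$. So $u$ is a solution.

If $\phi\in\T_u$, then $u-t|\phi|\le V$, whence $Q_u(\phi)\ge Q_u(|\phi|)\ge0$. Thus $u$ is stable. By Proposition \ref{comp}(i) there is at most one stable solution, so $u$ depends neither on the choice of the minimizer nor on $V$.
\end{proof}

\subsection{Existence of a strict local minimum}
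For $m\in\{q,p\}$ and $t\in\R$, let
$$G_m(t):=\frac{(1+t)_+^{m+1}-1}{m+1}-t.$$
These functions are convex and nonnegative. If $u$ is a solution and $\phi\in H$, then
\begin{equation}\label{expand}
f_\eps(u+\phi)-f_\eps(u)=\frac12\|\phi\|^2-\eps\int hu^{q+1}G_q(\phi/u)-\int u^{p+1}G_p(\phi/u).
\end{equation}

\begin{prop}\label{locmin}
Let $u$ be a solution with $Q_u(\phi)>0$ for all $\phi\in H\setminus\{0\}$. Then there are $c,\rho>0$ such that $f_\eps(u+\phi)\ge f_\eps(u)+c\|\phi\|^2$ whenever $\|\phi\|\le\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: A pointwise inequality.} We have $|G_q'(t)|\le|t|$, with equality only at $t=0$ and $t=-1$. Also, $G_q(t)/t^2$ tends to $q/2$ at zero and to $0$ at infinity. Hence
$$\kappa:=\sup_{t\ne0}\frac{G_q(t)}{t^2}<\frac12.$$
We claim that every convex function $g$ with $g(t)\le\kappa t^2$ satisfies
\begin{equation}\label{persp}
Du\,D\big(u\,g(\phi/u)\big)\le\kappa(D\phi)^2.
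\end{equation}
To check this, we may suppose that $a:=u(x)>b:=u(y)$. With $\tau:=D\phi/Du$, we have
$$\frac{\phi(x)}a=\frac ba\cdot\frac{\phi(y)}b+\Big(1-\frac ba\Big)\tau.$$
By convexity, $D(ug(\phi/u))\le(a-b)g(\tau)\le\kappa(a-b)\tau^2$, which gives \eqref{persp}. In particular,
$$R(\phi):=\tfrac12(D\phi)^2-Du\,D\big(uG_q(\phi/u)\big)\ge\big(\tfrac12-\kappa\big)(D\phi)^2.$$

\emph{Step 2: Elimination of $h$.} Let $g_j$ equal $G_q$ on $(-\infty,j]$, and continue it by its tangent line at $j$. Then $g_j$ is convex and $0\le g_j\uparrow G_q$. By Lemma \ref{chain}(a) we can test \eqref{P} with $ug_j(\phi/u)$, which gives
$$\iint\Big[\tfrac12(D\phi)^2-Du\,D\big(ug_j(\phi/u)\big)\Big]d\nu=\tfrac12\|\phi\|^2-\int(\eps hu^{q+1}+u^{p+1})\,g_j(\phi/u).$$
The integrand on the left is nonnegative by \eqref{persp}, so Fatou's lemma applies as $j\to\infty$. On the right we use dominated convergence, since $G_q(t)\le C\min\{t^2,1+|t|^{q+1}\}$. Together with \eqref{expand}, this shows that
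\begin{equation}\label{lower}
f_\eps(u+\phi)-f_\eps(u)\ge\iint R(\phi)\,d\nu-\int u^{p+1}(G_p-G_q)(\phi/u).
\end{equation}

\emph{Step 3: Conclusion.} If the statement fails, there are $t_k\to0^+$ and $\|\phi_k\|=1$ with $f_\eps(u+t_k\phi_k)-f_\eps(u)\le t_k^2/k$. We may assume that $\phi_k\to\phi$ weakly and a.e. Then $\phi_k^2\to\phi^2$ weakly in $L^{(p+1)/2}$, so $\int u^{p-1}\phi_k^2\to\int u^{p-1}\phi^2$. For every $\eta>0$,
$$\Big|G_p(t)-G_q(t)-\frac{p-q}2t^2\Big|\le\eta t^2+C_\eta|t|^{p+1}.$$
Hence \eqref{lower} implies that
$$\limsup_{k\to\infty}\ t_k^{-2}\iint R(t_k\phi_k)\,d\nu\le\frac{p-q}2\int u^{p-1}\phi^2.$$
By Step 1 the left hand side is at least $\frac12-\kappa$, so $\phi\ne0$. Moreover, by \eqref{picone},
$$0\le t_k^{-2}R(t_k\phi_k)\to\tfrac12(D\phi)^2-\tfrac q2\,Du\,D(\phi^2/u)=\tfrac12b_u(\phi/u,\phi/u)\quad\text{a.e.}$$
Fatou's lemma now gives $Q_u(\phi)\le0$, a contradiction.
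\end{proof}

\subsection{The threshold and proof of Theorem \ref{TH:MIN}}
Let $\eps_*$ be the supremum of the values $\eps>0$ for which \eqref{P} has a solution. We will use twice the following fact:
\begin{equation}\label{ball}
\text{if $\inf_{\mathcal B}f_\eps<\min\big\{0,\inf_{\partial\mathcal B}f_\eps\big\}$ for a closed ball $\mathcal B\subset H$, then \eqref{P} has a solution.}
\end{equation}
Indeed, Ekeland's principle gives a Palais--Smale sequence at the level $\inf_{\mathcal B}f_\eps$. By Lemma \ref{split}, its weak limit is a critical point with negative energy.

\smallskip
\emph{Step 1: $\eps_*>0$.} We have $f_\eps(w)\ge\frac12\|w\|^2-C\|w\|^{p+1}-C\eps\|w\|^{q+1}$. So, for small $\eps$, $f_\eps$ is positive on a fixed small sphere centered at the origin. It takes negative values inside, along the multiples of any function with $\G>0$. Thus \eqref{ball} applies.

\smallskip
\emph{Step 2: Monotonicity.} Let $V$ be a solution for the parameter $\eps'$. For $\eps<\eps'$, put $k:=(\eps/\eps')^{1/(1-q)}<1$. Then
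\begin{equation}\label{scale}
(-\Delta)^s(kV)=\eps h(kV)^q+k^{1-p}(kV)^p.
\end{equation}
So $kV$ is a supersolution, and not a solution, for the parameter $\eps$. By Proposition \ref{minimal}, $u_\eps$ exists for all $\eps<\eps_*$, and $\eps^{-1/(1-q)}u_\eps$ is nondecreasing. Since $u_\eps\le kV$ and $u_\eps\not\equiv kV$, Propositions \ref{comp}(ii) and \ref{locmin} give \eqref{strict}.

\smallskip
\emph{Step 3: $\eps_*<\infty$, and existence at $\eps_*$.} The inequality $Q_{u_\eps}(u_\eps)\ge0$ reads
$$(p-q)\int u_\eps^{p+1}\le(1-q)\|u_\eps\|^2.$$
Testing \eqref{P} with $u_\eps$, we deduce that
$$\frac{p-1}{p-q}\|u_\eps\|^2\le\eps\int hu_\eps^{q+1}\le\eps C_h\|u_\eps\|^{q+1}.$$
Thus $\|u_\eps\|\le C\eps^{1/(1-q)}$. Fix $\eps_0<\eps_*$. For $\eps\in(\eps_0,\eps_*)$, Step 2 gives
$$(\eps/\eps_0)^{\frac{p+1}{1-q}}\int u_{\eps_0}^{p+1}\le\int u_\eps^{p+1}\le\|u_\eps\|^2\le C\eps^{\frac2{1-q}}.$$
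As $p>1$, it follows that $\eps_*<\infty$. When $\eps\uparrow\eps_*$, the functions $u_\eps$ increase and stay bounded in $H$, so their limit is a solution for $\eps=\eps_*$. Therefore Proposition \ref{minimal} and the bounds above hold also at $\eps_*$.

If $\eps\le\eps_*$ and $v\ne u_\eps$ is a solution, Proposition \ref{minimal} with $V=v$ gives $u_\eps\le v$ and $f_\eps(u_\eps)<f_\eps(v)$. By Proposition \ref{comp}(ii), $u_\eps<v$ a.e. This proves Theorem \ref{TH:MIN} and Theorem \ref{TH1}(iii).

\smallskip
\emph{Step 4: Uniqueness at $\eps_*$.} If there were a second solution at $\eps_*$, Propositions \ref{comp}(ii) and \ref{locmin} would give \eqref{strict} for $\eps=\eps_*$. Now $f_{\eps_*}(u_{\eps_*})<0$, and $f_\eps\to f_{\eps_*}$ uniformly on bounded sets. So \eqref{ball} would apply to the ball of center $u_{\eps_*}$ and radius $\rho$, for some $\eps>\eps_*$. This contradicts the definition of $\eps_*$ and proves Theorem \ref{TH1}(ii). \qed

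\section{Existence of a second solution and proof of Theorem \ref{TH:MP}}\label{S5}

In this section $\eps\in(0,\eps_*)$ is fixed, and we write $u:=u_\eps$ and $f:=f_\eps$.

\subsection{Palais--Smale condition}
By Theorem \ref{TH:MIN}, every critical point of $f$, including $0$, has energy at least $f(u)$. So Lemma \ref{split} gives at once that
\begin{equation}\label{PS}
\text{if $c<f(u)+A$, every $(PS)_c$ sequence for $f$ has a convergent subsequence.}
\end{equation}

\subsection{Bound on the minimax value}
As in \cite{BN,DMV}, we add a concentrated Sobolev optimizer to the first solution. The new point is that $h_-$ need not vanish in any ball.

\begin{lemma}\label{level}
There are $\mu>0$ and $\xi\in\R^n$ such that $\sup_{t\ge0}f(u+tz_{\mu,\xi})<f(u)+A$, and $f(u+tz_{\mu,\xi})\to-\infty$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $\xi$ be a Lebesgue point of both $h$ and $u$, with $h(\xi)>0$ and $u(\xi)>0$. For small $\mu$, the set
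$$E_\mu:=\big\{x\in B_\mu(\xi):\ h(x)>h(\xi)/2,\ \ u(\xi)/2<u(x)<2u(\xi)\big\}$$
has measure at least $|B_\mu|/2$. For $b\ge0$ we have $u^{m+1}G_m(b/u)=\int_0^b((u+\tau)^m-u^m)\,d\tau$. Therefore
$$0\le u^{q+1}G_q(b/u)\le b^{q+1},\qquad u^{p+1}G_p(b/u)\ge\frac{b^{p+1}}{p+1}.$$
If $b\ge u$, we also have
$$u^{q+1}G_q(b/u)\ge c\,b^{q+1},\qquad u^{p+1}G_p(b/u)\ge\frac{b^{p+1}}{p+1}+c\,u\,b^p.$$
The last bound holds because $(1+y)^p-1-y^p\ge cy^{p-1}$ for $y\ge1/2$.

We insert these estimates in \eqref{expand}, with $b=tz_{\mu,\xi}$. On $E_\mu$ we have $z_{\mu,\xi}\ge c\mu^{-d}$, so $b\ge u$ there if $t\ge1/2$ and $\mu$ is small. Since $n-dp=d$, we obtain, for all $t\ge0$,
\begin{equation}\label{est}
f(u+tz_{\mu,\xi})-f(u)\le f_0(tz)+\eps t^{q+1}\int h_-z_{\mu,\xi}^{q+1}-c\,(\mu^d+\mu^{n-\varrho})\,\chi_{[1/2,2]}(t).
\end{equation}
Now $\xi$ is a Lebesgue point of $h_-$, with $h_-(\xi)=0$. By Lemma \ref{leb}, \eqref{Imu} and $\varrho>d$,
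$$\int h_-z_{\mu,\xi}^{q+1}=o(\mu^d+\mu^{n-\varrho})\quad\text{as }\mu\to0.$$
The function $f_0(tz)=S^{n/2s}\big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\big)$ attains its maximum $A$ only at $t=1$. So, for small $\mu$, the right hand side of \eqref{est} has supremum less than $A$, both on $[1/2,2]$ and outside it. It tends to $-\infty$ as $t\to+\infty$.
\end{proof}

We fix $e:=u+Tz_{\mu,\xi}$, with $T$ so large that $f(e)<f(u)$. By \eqref{strict} and Lemma \ref{level},
$$f(u)<c_\eps<f(u)+A.$$
The level $c_\eps$ may be zero, so we have to keep away from the critical point $0$. For any $w\in H$,
$$f(\max\{w,u\})+f(\min\{w,u\})\le f(w)+f(u).$$
Indeed, the corresponding inequality for $(D\,\cdot)^2$ holds pointwise, and the other terms agree. Also, $f(\min\{w,u\})\ge f(u)$ by Proposition \ref{minimal} with $V=u$. Hence $f(\max\{w,u\})\le f(w)$. By Lemma \ref{chain}, we can thus choose admissible paths $\gamma_k$ with
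\begin{equation}\label{paths}
\gamma_k(t)\ge u\ \text{ for all }t,\qquad\max f\circ\gamma_k\to c_\eps.
\end{equation}
In particular, $\|\gamma_k(t)\|\ge2d_0$, where $2d_0:=S^{1/2}\|u\|_{L^{p+1}}>0$.

Let $K$ be the set of solutions with energy $c_\eps$. By (F4), \eqref{PS} and \eqref{paths}, $K$ is nonempty. It is compact, by \eqref{PS} and because all solutions lie above $u$. Since $u\notin K$, this completes the proof of Theorem \ref{TH1}.

\subsection{The Morse index and proof of Theorem \ref{TH:MP}}
No element of $K$ is stable, by Theorem \ref{TH:MIN}. It remains to find one whose index is at most one. For smoother functionals, bounds of this kind are classical \cite{LS,FG}. We follow the same idea, using perturbations along which $f$ is smooth. Suppose, by contradiction, that all the elements of $K$ have index at least two.

\smallskip
\emph{Step 1: Two directions of concavity near each point of $K$.} Given $v\in K$, choose $\phi_1,\phi_2\in\T_v$ spanning a plane on which $Q_v$ is negative definite. For $w\in H$ and $a\in\R^2$, set
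$$X_a(w):=\frac{\min\{w_+,v\}}v\,(a_1\phi_1+a_2\phi_2),\qquad\Psi(w,a):=f\big(w+X_a(w)\big).$$
The function $(w,v,\phi_j)\mapsto\min\{w_+,v\}\phi_j/v$ is Lipschitz on the cone $\{v>0,\ |\phi_j|\le Mv\}$. So Lemma \ref{chain} shows that $X_a:H\to H$ is continuous.

Moreover, $(w+X_a(w))_+=w_+(1+a\cdot m(w))$ for small $|a|$, where $m(w)$ is bounded independently of $w$. Hence we can differentiate $\Psi$ twice in $a$ under the integral sign. The resulting integrands are bounded by $C(|h|w_+^{q+1}+w_+^{p+1})$ and depend continuously on $w(x)$ and $a$. Thus $\nabla_a\Psi$ and $\nabla_a^2\Psi$ are jointly continuous in $(w,a)$.

The matrix $\nabla_a^2\Psi(v,0)$ represents $Q_v$ on the chosen plane. So there are $\rho_v,\tau_v,c_v,C_v>0$ such that
\begin{equation}\label{concave}
\Psi(w,a)\le f(w)+\nabla_a\Psi(w,0)\cdot a-c_v|a|^2,\qquad\|X_a(w)\|\le C_v|a|,
\end{equation}
whenever $\|w-v\|\le3\rho_v$ and $|a|\le\tau_v$. We also require that $u$ and $e$ lie outside this ball.

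Cover $K$ by finitely many of the balls $B_{\rho_v}(v)$, with centers $v_1,\dots,v_N$, and index the associated objects by $i$. Let $\chi_i\in C(H,[0,1])$ equal $1$ in $B_{2\rho_i}(v_i)$ and $0$ outside $B_{3\rho_i}(v_i)$. Fix $\tau\in(0,\min_i\tau_i)$ such that
$$\delta:=N\tau\max_iC_i<\min\{d_0,\rho_1/2,\dots,\rho_N/2\}.$$

\emph{Step 2: Lowering a path.} Fix $i$, an admissible path $\gamma$ and $\eta>0$. The planar curve $g(t):=\nabla_a\Psi_i(\gamma(t),0)$ is uniformly within distance $\eta$ of a polygonal curve $\tilde g$ that avoids the origin. Define
$$a(t):=-\tau\,\chi_i(\gamma(t))\,\frac{\tilde g(t)}{|\tilde g(t)|},\qquad\tilde\gamma(t):=\gamma(t)+X^i_{a(t)}(\gamma(t)).$$
Then $\tilde\gamma$ is admissible and $g\cdot a\le\tau\eta$. By \eqref{concave},
$$\|\tilde\gamma(t)-\gamma(t)\|\le C_i\tau,\qquad f(\tilde\gamma(t))\le f(\gamma(t))+\tau\eta-c_i\tau^2\chi_i(\gamma(t))^2.$$

\emph{Step 3: Conclusion.} We apply Step 2 successively for $i=1,\dots,N$, starting from the path $\gamma_k$ in \eqref{paths}, with $\eta=1/k$. Call $\hat\gamma_k$ the resulting path. Each point moves in total by at most $\delta$. Hence $\|\hat\gamma_k(t)\|\ge d_0$, and $\max f\circ\hat\gamma_k\to c_\eps$.

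If $\hat\gamma_k(t)\in B_{3\rho_i/2}(v_i)$, then the corresponding point was in $B_{2\rho_i}(v_i)$ before the $i$-th modification. In this case
\begin{equation}\label{drop}
f(\hat\gamma_k(t))\le\max f\circ\gamma_k+N\tau/k-c_i\tau^2.
\end{equation}
By (F4) and \eqref{PS}, along a subsequence, some points $\hat\gamma_k(t_k)$ converge to a critical point at the level $c_\eps$. This limit has norm at least $d_0$, so it lies in $K$, and hence in some $B_{\rho_i}(v_i)$. Then \eqref{drop} gives $c_\eps\le c_\eps-c_i\tau^2$, a contradiction. \qed

\section{Existence of a third solution and proof of Theorem \ref{TH:3}}\label{S6}

We first check the last assertion of the theorem. If $q\ge\frac{2s}{n-2s}$, then $2\varrho\ge n$, so $\mu^\varrho=o(I(\mu))$ by \eqref{Imu}. At a Lebesgue point $\xi$ with $h(\xi)<0$, Lemma \ref{leb} then gives $\G(z_{\mu,\xi})<0$ for small $\mu$.

For the existence, we use a linking argument based on a barycenter map, in the spirit of \cite{BC}. Translations and dilations transform \eqref{P} into a problem of the same form, preserving the energy, \eqref{h1} and \eqref{h2}. So we may assume that $\G(z)=-3b<0$.

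\subsection{The minimax level}
Let
$$\Pi(x):=\Big(\frac{2x}{1+|x|^2},\frac{|x|^2-1}{1+|x|^2}\Big)\in\mathbb S^n$$
be the inverse stereographic projection. It carries $z^{p+1}dx$ to a multiple of the surface measure. For $a=(a',a_{n+1})$ in the open unit ball of $\R^{n+1}$, put
$$Z_a(x):=z(x)\Big(\frac{1-|a|^2}{|\Pi(x)-a|^2}\Big)^d.$$
Expanding the square, one finds that $Z_a=z_{\mu,\xi}$ with $(\xi,\mu)=(2a',1-|a|^2)/|a-e_{n+1}|^2$. This is a bijection from the ball onto $\R^n\times(0,\infty)$. Define
$$\beta(w):=\int\Pi\,w_+^{p+1},\qquad\text{so that}\qquad\beta(Z_a)=c\int_{\mathbb S^n}\omega\,\Big(\frac{1-|a|^2}{|\omega-a|^2}\Big)^nd\omega.$$
Pairing $\omega$ with $-\omega$ shows that $\beta(Z_a)\cdot a>0$ for $a\ne0$. As $|a|\to1$, the mass concentrates at $a/|a|$, so $|\beta(Z_a)|\to S^{n/2s}$. Also $Z_a\to0$ weakly, so $\G(Z_a)\to0$ by Lemma \ref{compact}.

Let $\Sigma:=\{w\in H:\ \int w_+^{p+1}=S^{n/2s},\ \beta(w)=0\}$. We claim that, for small $\eps$,
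\begin{equation}\label{Sigma}
\inf_\Sigma f_\eps\ge A+2b\eps.
\end{equation}
Otherwise there are $\eps_k\to0$ and $w_k\in\Sigma$ with
$$0\le\tfrac12\big(\|w_k\|^2-S^{n/2s}\big)<\eps_k\big(2b+\G(w_k)\big),$$
where the first inequality is the Sobolev inequality. By \eqref{h1}, $w_k$ is bounded, and so $\|w_k\|^2\to S^{n/2s}$. By (F2) and the definition of $\Sigma$, there are $a_k$ with $\|w_k-Z_{a_k}\|\to0$. Then $\beta(Z_{a_k})\to0$, which forces $a_k\to0$. Thus $\G(w_k)\to-3b$, in contradiction with the last display.

Choose $R<1$ such that $4|\G(Z_a)|\le b$ for $|a|=R$, and let $\mathcal D:=[1/2,2]\times\{|a|\le R\}$. For small $\eps$,
$$f_\eps(tZ_a)\le A+b\eps\ \text{ on }\partial\mathcal D,\qquad f_\eps(tZ_a)\le A+C\eps\ \text{ on }\mathcal D.$$
Let $\gamma\in C(\mathcal D,H)$ equal $tZ_a$ on $\partial\mathcal D$. On $\partial\mathcal D$, the linear homotopy between the maps
$$(t,a)\mapsto\Big(\int\gamma(t,a)_+^{p+1}-S^{n/2s},\ \beta(\gamma(t,a))\Big)\qquad\text{and}\qquad(t,a)\mapsto(t-1,a)$$
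has no zeros. So the first map has Brouwer degree one, and $\gamma(\mathcal D)$ meets $\Sigma$. By \eqref{Sigma} and (F4), there is a $(PS)_{c}$ sequence for $f_\eps$ with
\begin{equation}\label{c3}
A+2b\eps\le c\le A+C\eps.
\end{equation}

\subsection{Compactness and proof of Theorem \ref{TH:3}}
Let $w$ be the weak limit given by Lemma \ref{split}, and let $\ell=c-f_\eps(w)$. Suppose that $\ell\ge A$. Then $f_\eps(w)\le C\eps$, so \eqref{coerc} gives $\|w\|=o(1)$ as $\eps\to0$. Since $w$ is a critical point,
$$\|w\|^2\le C\eps\|w\|^{q+1}+C\|w\|^{p+1}.$$
Hence $\|w\|\le C\eps^{1/(1-q)}$ and $|f_\eps(w)|\le C\eps^{2/(1-q)}=o(\eps)$. By \eqref{c3}, $\ell\in(A,2A)$ for small $\eps$, which Lemma \ref{split} excludes.

Therefore $\ell=0$, and $w$ is a solution with $f_\eps(w)=c>A>f_\eps(v_\eps)>f_\eps(u_\eps)$. \qed

\section{Optimality and proof of Proposition \ref{OPT}}\label{S7}

\subsection{Necessity of the assumption on the weight}
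By density and Fatou's lemma, $\eps\int hu^q\varphi\le\langle u,\varphi\rangle$ for all $0\le\varphi\in H$. In particular, $\int hu^{q+1}<\infty$, and $u>0$ a.e. by Proposition \ref{SMP} with $k=0$.

For $\phi\in C_0^\infty(\R^n)$, we take $\varphi=\phi^2/(u+\delta)$, apply \eqref{picone} to $u+\delta$, and let $\delta\to0$. This gives $\eps\int hu^{q-1}\phi^2\le\|\phi\|^2$. By the H\"older inequality,
$$\int h|\phi|^{q+1}\le\Big(\int hu^{q-1}\phi^2\Big)^{\frac{1+q}2}\Big(\int hu^{q+1}\Big)^{\frac{1-q}2}\le C\|\phi\|^{q+1}.$$
The inequality extends to $H$ by Fatou's lemma, which proves (a).

\subsection{A weight with exactly two solutions}
Let $h=z^{p-q}$. Clearly $tz$ is a solution if and only if $t=\eps t^q+t^p$. We show that there are no other solutions, by the method of moving planes in integral form \cite{CLO}.

Any solution is a positive function in $L^{p+1}(\R^n)$ that satisfies
\begin{equation}\label{int}
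u(x)=c\int\frac{F(y)}{|x-y|^{n-2s}}\,dy,\qquad F:=\eps z^{p-q}u^q+u^p.
\end{equation}
We first prove that every such function is radial. Note that \eqref{int} implies $u\ge cz$.

For $\lambda\ge0$, let $x^\lambda$ be the reflection of $x$ across $\{x_1=\lambda\}$, and put
$$u^\lambda(x):=u(x^\lambda),\qquad\Omega_\lambda:=\{x_1>\lambda\},\qquad N_\lambda:=\{x\in\Omega_\lambda:\ u>u^\lambda\}.$$
For $x\in\Omega_\lambda$,
\begin{equation}\label{refl}
u(x)-u^\lambda(x)=\int_{\Omega_\lambda}k_\lambda(x,y)\,(F-F^\lambda)(y)\,dy,\qquad0<k_\lambda(x,y)\le c|x-y|^{2s-n}.
\end{equation}
If $\lambda>0$, then $z<z^\lambda$ and $u^\lambda\ge cz$ in $\Omega_\lambda$. Hence, in $\Omega_\lambda$,
$$F-F^\lambda<W\,(u-u^\lambda)_+,\qquad W:=Cz^{p-1}+pu^{p-1}\in L^{n/2s}(\R^n).$$
The Hardy--Littlewood--Sobolev and H\"older inequalities give
$$\|(u-u^\lambda)_+\|_{L^{p+1}(\Omega_\lambda)}\le C\|W\|_{L^{n/2s}(N_\lambda)}\|(u-u^\lambda)_+\|_{L^{p+1}(\Omega_\lambda)}.$$
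So $|N_\lambda|=0$ whenever $\|W\|_{L^{n/2s}(N_\lambda)}$ is small, and in particular for large $\lambda$.

The set of $\lambda>0$ with $|N_\lambda|=0$ is closed in $(0,\infty)$, because $u^\lambda$ is continuous in $\lambda$ as an element of $L^{p+1}$. It is also open. Indeed, if $|N_\lambda|=0$, then $u<u^\lambda$ a.e. in $\Omega_\lambda$ by \eqref{refl}, and so $\|W\|_{L^{n/2s}(N_{\lambda'})}\to0$ as $\lambda'\to\lambda$. Therefore this set is all of $(0,\infty)$, and $u\le u^0$ in $\Omega_0$. The direction $x_1$ is arbitrary, so $u$ is radial.

Now write $u=z\cdot(v\circ\Pi)$. Since $|\Pi(x)-\Pi(y)|^2=4|x-y|^2/((1+|x|^2)(1+|y|^2))$, equation \eqref{int} is equivalent to
$$v(\omega)=c\int_{\mathbb S^n}\frac{\eps v^q(\omega')+v^p(\omega')}{|\omega-\omega'|^{n-2s}}\,d\omega',\qquad0<v\in L^{p+1}(\mathbb S^n).$$
We have shown that every solution $v$ is invariant under the reflections that fix the poles. The equation is invariant under $O(n+1)$, so $v$ is invariant under all reflections. Hence $v$ is constant and $u=tz$.

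Finally, $t^{1-q}-t^{p-q}$ increases from $0$ to its maximum, attained where $t^{p-1}=\frac{1-q}{p-q}$, and then decreases to $-\infty$. This gives the value of $\eps_*$ and the number of solutions in (b). \qed

\end{document}
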